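\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{ex}[subsection]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\lab}[1]{\langle #1\rangle}

\begin{document}

\title[Nearly cuspidal curves with four syzygies]
{Degrees and multiplicities of rational nearly cuspidal curves with four syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dimca and Sticlaru showed that a rational nearly cuspidal plane curve of even degree is free, nearly free or plus-one generated. We find all the degrees $d$ and maximal multiplicities $m$ for which this conclusion holds. It fails for some curve if and only if $d$ is odd, $m$ is even, and $d-m$ divides $d$ or $d-1$. Moreover, any curve for which it fails meets some line in a single point.
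\end{abstract}

\maketitle

\section{Introduction}

Let $C:f=0$ be a reduced curve of degree $d\geq 3$ in the complex projective plane, and let $AR(f)$ be the graded module of syzygies among $f_x,f_y,f_z$. Denote by $d_1\leq\dots\leq d_r$ the degrees of its minimal generators. Then $C$ is called an {\it $r$-syzygy curve}. It is {\it free} if $r=2$, {\it plus-one generated} if $r=3$ and $d_1+d_2=d$, and {\it nearly free} if in addition $d_2=d_3$. We write $\tau(C)$ for the total Tjurina number, and $\nu(C)$ for the largest dimension of a graded piece of the Jacobian module.

An irreducible curve is {\it nearly cuspidal} if one of its singular points has two branches and the others have one branch. Dimca and Sticlaru proved that a rational nearly cuspidal curve of even degree is free, nearly free or plus-one generated, see \cite[Theorem 1.3]{DS}. Their conjecture that $\nu(C)\leq 2$ in all degrees was recently proved by Zhang \cite{Zh}. Together with the description of the curves with $\nu(C)=2$ in \cite[Theorem 3.11]{DS}, this gives the following.

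\begin{thm}[Dimca--Sticlaru, Zhang]\label{known}
A rational nearly cuspidal curve which is not free, nearly free or plus-one generated is a $4$-syzygy curve with
$$d=2k+1,\qquad d_1=d_2=d_3=d_4=k+1,\qquad \tau(C)=3k^2-2.$$
\end{thm}

Such exceptions exist in every odd degree, namely $x^ky^kz+x^d+y^d=0$, see \cite[Introduction and Example 5.6]{DS}. The results above do not say which curves of odd degree can be exceptions. Our main result answers this in terms of the degree and the multiplicity.

\begin{thm}\label{main}
Let $C$ be a rational nearly cuspidal curve of degree $d$, and let $m$ be the largest multiplicity of a point of $C$. Then $C$ is free, nearly free or plus-one generated, unless both of the following hold.
\begin{enumerate}
\item $d$ is odd, $m$ is even, and $d-m$ divides $d$ or $d-1$.
\item Some line meets $C$ only at a point of multiplicity $m$.
\end{enumerate}
Conversely, for any integers $2\leq m<d$ satisfying {\rm (1)}, there is a rational nearly cuspidal $4$-syzygy curve with these invariants.
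\end{thm}

Condition (1) implies $m\geq (d+1)/2$, and it allows equality when $d\equiv 3 \pmod 4$. Hence the bound in the next statement is sharp.

\begin{cor}
A rational nearly cuspidal curve of any degree $d$, all of whose points have multiplicity at most $d/2$, is free, nearly free or plus-one generated.
\end{cor}

The rational nearly cuspidal $4$-syzygy curves in \cite{DS} all have $m=d-1$. The first other case is $(d,m)=(7,4)$, see Example \ref{ex7}. We do not classify the $4$-syzygy curves with given $(d,m)$ up to projective equivalence.

\medskip

In the second section we bound from above the number of infinitely near points of a certain parity on a $4$-syzygy curve. In the third section we describe the Zariski decomposition of the log canonical divisor, following Fujita's theory of twigs \cite{Fu}. The pencils which appear there are those studied by Miyanishi and Sugie \cite{MS} and by Kashiwara \cite{Ka}, see also Orevkov \cite{Or}; we prove the facts that we need about them. The fourth section bounds the same number from below, and comparing the two bounds in the fifth section gives (1) and (2). In the final section we construct the examples.

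\section{Results involving the logarithmic cotangent bundle}

In Sections 2--5, $C$ is a $4$-syzygy curve as in Theorem \ref{known}. Let $\pi:X\to\PP^2$ be the minimal sequence of blow-ups such that the reduced total transform $D$ of $C$ has simple normal crossings. Let $\tilde C$ be the strict transform, $H$ the class of a line and $K=K_X$.

For a center $q$ of $\pi$, let $m_q$ be the multiplicity of $C$ at $q$. Let $E_q$ and $D_q$ be the total and the strict transform of its exceptional curve, and $M_q$ the coefficient of $D_q$ in $\pi^*C$. Write $q\to q'$ if $q$ is proximate to $q'$, and let $r_q$ be the number of such $q'$. We call $q$ {\it proper}, {\it free} or {\it satellite} according as $r_q=0,1$ or $2$. One has $M_q=m_q+\sum_{q\to q'}M_{q'}$ and
$$\Gamma:=K+D=(d-3)H-\sum\kappa_qE_q,\qquad \kappa_q=m_q+r_q-2.$$
We say that $q$ is {\it odd} if $\kappa_q$ is odd, and denote by $\omega$ the number of odd centers. Thus a free center is odd when $m_q$ is even, and any other center is odd when $m_q$ is odd. The valence of $D_q$ in the dual graph of $D$ satisfies
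\begin{equation}\label{val}
\operatorname{val}(D_q)-2=\Gamma\cdot D_q=\kappa_q-\sum_{q'\to q}\kappa_{q'}.
\end{equation}

The next inequality amounts to a lower bound for $\tau(C)$. For irreducible germs the corresponding local bound is the formula for the minimal Tjurina number in \cite{AABM,GH}.

\begin{prop}\label{disc}
One has $\Gamma^2+\omega\leq 0$.
\end{prop}

\begin{proof}
For a rank two bundle set $\Delta=4c_2-c_1^2$. Let $\sigma$ be the blow-up of a point, $V$ a rank two bundle on the blown-up surface, and $W=(\sigma_*V)^{\vee\vee}$. After twisting $V$ by a multiple of the exceptional curve $E$, we have $c_1(V)=\sigma^*c_1(W)+\delta E$ with $\delta\in\{0,1\}$. Since $\chi(V)\leq\chi(\sigma_*V)\leq\chi(W)$, Riemann--Roch gives $c_2(V)\geq c_2(W)$, and so $\Delta(V)\geq\Delta(W)+\delta$. Applying this repeatedly, we get
$$\Delta(\Omega^1_X(\log D))\geq\Delta(\Omega^1_{\PP^2}(\log C))+\omega.$$
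The left hand side is $8-\Gamma^2$, since $\PP^2\setminus C$ has Euler number $2$. The bundle $\Omega^1_{\PP^2}(\log C)$ is a twist of the sheaf associated to $AR(f)$, so its discriminant is $3(d-1)^2-4\tau(C)=8$.
\end{proof}

\begin{prop}\label{parity}
Let $A\not\subset D$ be a $(-1)$-curve with $A\cdot D=1$, and let $a$ be the degree of $\bar A=\pi(A)$. Let $\alpha\in(0,1)$ and $\beta\in[0,1)$ be rational, with $j=\alpha d+\beta a\in\{k,k+1\}$. Let $x_q$ be the coefficient of $D_q$ in $\Theta=\pi^*(\alpha C+\beta\bar A)$, and set
$c_q=\lfloor x_q\rfloor-\sum_{q\to q'}\lfloor x_{q'}\rfloor$.
Then $|2c_q-\kappa_q-1|\leq 1$ for all $q$. In particular $2c_q=\kappa_q+1$ if $q$ is odd.
\end{prop}

\begin{proof}
The class $L=jH-\sum c_qE_q$ is $\Q$-linearly equivalent to the fractional part $\{\Theta\}$. Let $D^*$ be the support of $\{\Theta\}$. Hodge symmetry on the associated cyclic cover, see \cite[\S 3]{EV} for its eigensheaves, gives
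$$h^1(X,-L)\leq h^0\bigl(X,\Omega^1_X(\log D^*)(L-D^*)\bigr).$$
A form on the right, multiplied by the equation of $\bar A$ if $\beta>0$, is an element of $H^0(\Omega^1_{\PP^2}(\log C)(j-d))=AR(f)_{j-2}=0$. Hence $\chi(K+L)=\chi(-L)\geq0$.

Next, $D+A-\{\Theta\}$ has all its coefficients along $D+A$ in $(0,1]$, and $D+A$ supports an ample divisor. Kawamata--Viehweg vanishing gives $\chi(K+D+A-L)\geq 0$. The integer $L\cdot A=\{\Theta\}\cdot A$ lies in $(-1,1)$, so it is $0$. Thus $K+D+A-L$ has degree $-1$ on $A$, and $\chi(K+D-L)\geq0$. By Riemann--Roch,
$$0\leq 4\chi(K+L)+4\chi(K+D-L)=\Gamma^2+\sum_q\bigl(1-(2c_q-\kappa_q-1)^2\bigr).$$
A term of the sum is at most $1$ if $q$ is odd, and at most $0$ otherwise. By Proposition \ref{disc} all these bounds are attained.
\end{proof}

Let $e_q$ be the multiplicity of a plane branch whose strict transform meets $D_q$ transversally at a general point. Thus $e_q=1$ if $q$ is proper, and $e_q=\sum_{q\to q'}e_{q'}$ otherwise.

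\begin{cor}\label{corpar}
Let $A$ be as in Proposition \ref{parity}.
\begin{enumerate}
\item If $A$ meets $D_q$ and $q$ is free, then $m_q$ is odd.
\item If a center $q$ and all its predecessors have even multiplicity, then $M_q<2de_q$.
\end{enumerate}
\end{cor}

\begin{proof}
Take $\alpha=(k+1)/d=\frac12+\frac1{2d}$ and $\beta=0$. In (1) we have $M_q=\pi^*C\cdot A=ad$, so $x_q\in\Z$ and $c_q=\lceil\alpha m_q\rceil$. If $m_q$ were even, we would get $2c_q-\kappa_q-1=2$. In (2) set $y_q=\lfloor M_q/2d\rfloor+1$. The inequality $2c_q\leq\kappa_q+2$ reads $y_q-\sum_{q\to q'}y_{q'}\leq 1-r_q/2$. Hence $y_q\leq e_q$ by induction.
\end{proof}

\section{Results involving the twigs and the Zariski decomposition}

The dual graph of $D$ has exactly one cycle, which passes through $\tilde C$. Hence $\Gamma\cdot D=0$ and $h^0(\Gamma)=1$. Let $N$ be the negative part of the Zariski decomposition of $\Gamma$.

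A {\it twig} is a maximal chain $T=T_1+\dots+T_l$ in $D$ whose {\it tip} $T_1$ has valence $1$ and whose other components have valence $2$. Let $T_{l+1}$ be the next component of $D$. By minimality $T_i^2\leq-2$ for $i\leq l$, so $T_i$ has a neighbour created after it. Hence $T_1,\dots,T_{l+1}$ are created in this order, each center being proximate to the previous one. The center of $T_1$ is free or proper. In the latter case we call $T$ {\it initial}. If a free center lies on $T_i$, with $i\leq l$, then $T$ is initial and $T_2,\dots,T_i$ have free centers.

Two twigs are {\it opposite} if the center of the tip of one lies on a component of the other, which is then initial. They are then the two ends of a chain resolving a first Puiseux pair. A center can be proximate to components of two twigs only if these are opposite. Opposite twigs are {\it linked} if the center of one tip lies on the other tip.

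The {\it star} of a tip $D_q$ consists of $q$ and the centers proximate to $q$. By \eqref{val}, {\it every star contains an odd center}. The stars of two twigs are disjoint unless the twigs are linked.

A {\it feather} of $T$ is a $(-1)$-curve $A\not\subset D$ with $A\cdot D=A\cdot T=1$. Since $\Gamma$ has degree $-1$ on tips, and degree $0$ on feathers and on the other components of twigs, all twigs and feathers lie in the support of $N$. This support is negative definite, so feathers are pairwise disjoint. The components of $D$ form a basis of $\operatorname{Pic}(X)_\Q$, so the classes orthogonal to all components of $D-T-T_{l+1}$ form a space of dimension $l+1$. Therefore
\begin{equation}\label{unique}
\text{at most one component of $N$ outside $D$ meets $D$ only in $T$.}
\end{equation}
In particular $T$ has at most one feather.

Let $-t_i$ be the self-intersection of $T_i$ after contracting the feather, if there is one. Set
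$$v_0=(0,-1),\quad v_1=(1,0),\quad v_{i+1}=t_iv_i-v_{i-1},\quad v_{l+1}=(d_T,\,d_T\iota_T).$$
The coordinates of $v_{i+1}$ are the determinants of the chains $(t_1,\dots,t_i)$ and $(t_2,\dots,t_i)$. The number $\iota_T$ is positive, it is an integer exactly when $d_T=1$, and $\iota_T<1$ if $T$ has no feather. Let $N_T$ be the $\Q$-divisor supported on $T$ and its feather which has the same degrees as $\Gamma$ on these curves. Its coefficients at $T_1$ and $T_l$ are $\iota_T$ and $1/d_T$, so $N_T^2=-\iota_T$.

We say that $T$ is {\it bad} if $d_T=1$ and $T_{l+1}$ has valence $3$ and meets a second twig.

\begin{lem}\label{zar}
If no twig is bad, then $P=\Gamma-\sum N_T$ is nef and
$$P^2+\omega\leq\sum\iota_T.$$
\end{lem}

\begin{proof}
As $\Gamma^2=P^2-\sum\iota_T$, by Proposition \ref{disc} it is enough to show that $P$ is nef. If $R\subset D$ is not in a twig, then $P\cdot R=\operatorname{val}(R)-2-\sum 1/d_T$, summed over the twigs meeting $R$. There are at most $\operatorname{val}(R)-2$ such twigs, unless $R$ has valence $3$ and meets two twigs. So $P\cdot R\geq 0$.

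Suppose that $P\cdot G<0$ for a curve $G\not\subset D$. It is not a feather, and it lies in $N$ because $\sum N_T\leq N$. Contract the feathers, and then successively all $(-1)$-curves in the twigs, and denote images by primes. Then $P$ is the pull-back of $K'+D'-N_0$, where $N_0$ is supported on what remains of the twigs and has coefficients in $(0,1)$. Hence $K'\cdot G'<0$, so $G'$ is a $(-1)$-curve and $D'\cdot G'<1+N_0\cdot G'$.

The inverse $(b_{ij})$ of minus the intersection matrix of a remaining twig has positive entries, with $b_{ii}\geq b_{1i}$, and the $b_{1i}$ are the coefficients of $N_0$. So contracting these twigs raises $G'^2$ by at least $N_0\cdot G'$. Negative definiteness gives $N_0\cdot G'<1$. As $\PP^2\setminus C$ contains no complete curve, it follows that $D'\cdot G'=1$ and $N_0\cdot G'>0$. Thus $G$ meets $D$ only in one twig. By \eqref{unique} this twig has no feather, so it was not changed by the contractions. Then $G$ is a feather, a contradiction.
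\end{proof}

Let $A$ be a feather meeting $T_j=D_q$, and let $a=\deg\bar A$. The rational curve $\bar A$ has one branch at $p=\pi(T)$ and is smooth elsewhere. We say that $A$ has {\it type I} if $j=1$ and $q$ is free, and {\it type II} if $q$ is satellite.

There are no other feathers. Indeed, otherwise $T$ is initial, $\bar A$ is smooth, and it passes through $j=a^2+1$ centers, at which $C$ has the same multiplicity. Then $ad=M_q$ reads $d=2m_q$ or $2d=5m_q$. This contradicts the oddness of $d$ or Corollary \ref{corpar} (1).

\medskip

We attach a ruling to $A$. Give $T_i$ the label $v_i$. When $T_j$ is created, it meets one exceptional curve other than $T_{j-1}$; give this curve the label $-v_{j-1}$. Give the blow-up of the node between two labelled curves the sum of their labels. This agrees with the labels $v_i$ for $i>j$. Write $\lab{x,y}$ for the curve with label $(x,y)$. Let $B=\lab{0,1}$, let $b$ be its center, and let $Y$ be the blow-up of $\PP^2$ at $b$ and its predecessors.

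In type I, $B$ is the curve on which $q$ lies, and the image of $A$ is a smooth fiber $F$ of a ruling of $Y$. In type II, the slopes of $v_{j-1}$ and $v_j$ lie in $[0,1)$. So $(1,1)$ and $(0,1)$ are interior to the cone spanned by $v_j$ and $-v_{j-1}$, and $b$ is satellite. On $Y$ we have a chain $T_1,\dots,\lab{1,1},B$. Its components other than $B$, together with $A$, support a fiber $F$ of a ruling, the multiplicities in the chain being the first coordinates of the labels.

In both types $B$ is a section and the other exceptional curves are vertical. If $\iota_T>1$, then $X$ dominates $Y$. In general this holds after blowing up some nodes of $D$, which replaces $\Gamma$ by its pull-back. We set
$$n=C_Y\cdot F,$$
where $C_Y$ is the strict transform of $C$ on $Y$. In type I, $n=m_q$ is odd by Corollary \ref{corpar} (1). In type II, $n=C_Y\cdot\lab{1,1}$ on $Y$.

\begin{lem}\label{pencil}
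The ruling of $Y$ has $r_b$ singular fibers. Each has exactly one non-exceptional component, which is its only $(-1)$-curve and has multiplicity at least $2$. This component is a line if $b$ is free, and it is not a line if $b$ is satellite.
\end{lem}

\begin{proof}
Every fiber has a non-exceptional component, and counting the Picard rank shows that it has only one. So the singular fibers correspond to the neighbours of $B$. The curve $B$ is the only exceptional $(-1)$-curve, and the unique $(-1)$-curve of a fiber is always multiple. Since $B$ and the vertical curves generate $\operatorname{Pic}(Y)$, the degrees of the vertical curves have no common factor. This settles the case where $b$ is free. If $b$ is satellite, the pencil is spanned by two powers $f_1^{\mu_1}$ and $f_2^{\mu_2}$ with $\mu_i\geq2$. If $f_1$ were linear, $\mu_2$ would divide $\mu_1$ and the general member would be reducible.
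\end{proof}

Suppose that $A$ has type II and $\bar A$ has a single Puiseux pair $(e,e')$, with $2\leq e<e'$. From $A^2=K\cdot A=-1$ we get $ee'=a^2+1$ and $e+e'=3a$. Hence $(e'-e)^2=5a^2-4$, so $a\geq5$ and
\begin{equation}\label{fib}
e\leq 2a/5,\qquad 13a/5\leq e'<\sqrt7\,a,\qquad e'/e\geq 13/2.
\end{equation}
Consider a curve in the chain beyond $T_j$, corresponding to a coprime pair $(\beta_0,\beta_1)$. The part of the chain before it has determinant $\beta_1$ if $T$ is initial, and $\beta_0$ if not. Contracting $A$ lowers this by $e'(e\beta_1-e'\beta_0)$, respectively by $e(e'\beta_0-e\beta_1)$. So the first coordinate of its label is
\begin{equation}\label{first}
e'^2\beta_0-a^2\beta_1,\qquad\text{respectively}\qquad e^2\beta_1-a^2\beta_0.
\end{equation}

\begin{lem}\label{typeII}
\begin{enumerate}
\item If $A$ has type II, then the first Puiseux exponent of $\bar A$ is greater than $2$. Hence $2e_q\leq a$, and there are no linked twigs over $p$.
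\item If two opposite twigs both have feathers, then these have type II and define the same curve $B$, which separates the two twigs.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For one Puiseux pair this is \eqref{fib}. Suppose that there are more pairs, and that the first exponent is less than $2$. On $Y$, the branching curve $R$ of the first pair and its two twigs lie in the second singular fiber. Let $A'$ be the $(-1)$-curve of this fiber, and contract the fiber to its component meeting $B$. If $A'$ did not meet these two twigs, they would stay unchanged until $R$ is contracted. This is impossible, since $R$ has a third neighbour in the direction of $B$. So $A'$ meets one of them. Then $\bar A'$ is a line, or it has one Puiseux pair with exponent less than $2$. This contradicts Lemma \ref{pencil} or \eqref{fib}. The inequality $2e_q\leq a$ follows by intersecting $\bar A$ with its tangent line.

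(2) The feather $A$ of the initial twig has type II and one pair $(e,e')$. If the other feather $A_1$ had type I, then $\bar A_1$ would be a line or a conic, and the exponents in the chain would be at most $5$, against \eqref{fib}. So $\bar A_1$ has one pair $(e_1,e_1')$. If $a_1$ is its degree, then $A\cdot A_1=0$ reads $aa_1=e'e_1$. By \eqref{first}, the two curves $B$ have exponents $e'^2/a^2$ and $a_1^2/e_1^2$, which are equal. Finally, the labels on a twig have positive first coordinate, so neither twig reaches $B$.
\end{proof}

\begin{lem}\label{bad}
A bad twig is linked to another twig.
\end{lem}

\begin{proof}
Let $T$ be bad, with feather $A$. The two twigs at $T_{l+1}$ resolve a first Puiseux pair $(\beta_0,\beta_1)$ common to all branches of $C$ at $p$. Write $m_p=g\beta_0$. If $A$ has type I, then $\bar A$ is a line or a conic. For a line the twigs are linked. For a conic we get $2d=4m_p+n$, although $n$ is odd.

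Let $A$ have type II. By \eqref{first} and $A\cdot\tilde C=0$, one of the following holds:
\begin{align*}
&e'^2\beta_0-a^2\beta_1=1, && ad=g\beta_0e', && e'/e<\beta_1/\beta_0<e'^2/a^2;\\
&e^2\beta_1-a^2\beta_0=1, && ad=g\beta_1e, && a^2/e^2<\beta_1/\beta_0<e'/e.
\end{align*}
In both cases $a$ divides $g$, $\beta_1/\beta_0>6$, and $m_p/d\geq a/e'>1/3$. Number the centers over $p$ consecutively. Then $M_6=6m_p>2d$, so $m_p$ is odd by Corollary \ref{corpar} (2). Hence $g,a,\beta_0$ are odd.

In the second case $e$ and $\beta_1$ are odd, since $d$ is odd. This contradicts $e^2\beta_1-a^2\beta_0=1$. In the first case $e'$ is odd, so $\beta_1$ is even, and $13/2<\beta_1/\beta_0<7$. Thus $M_6$ and $M_7=g\beta_1$ are even and greater than $2d$. The eighth center is satellite, with $M_8=13m_p\leq5d$ and $m_8=M_8-M_6-M_7$. For $\alpha=k/d$ and $\beta=0$ we obtain
$$2c_8\geq(M_8-5)-(M_6-4)-(M_7-4)=\kappa_8+3,$$
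contradicting Proposition \ref{parity}.
\end{proof}

\section{Lower bounds for the number of odd centers}

We now find $\lceil\iota_T\rceil$ odd centers for each twig $T$. The difficult case is the following one.

\begin{prop}\label{even}
Suppose that $T$ has a feather $A$ of type II, that $\iota_T>1$ and that $n$ is even. Then $\iota_T$ is an integer and only one branch of $C$ meets $F$. On this branch, the center of $T_{l+1}$ is followed by at least $\iota_T-1$ free centers of multiplicity $n$.
\end{prop}

\begin{proof}
\noindent{\bf Step 1. The multiplicity $m_b$ is even.}
Apply Proposition \ref{parity} with $\alpha d+\beta a=k+1$ and $\alpha$ close to $1/2$, so that $\beta$ is close to $1/2a$. Intersecting $\Theta$ with a general fiber shows that $x_b+\alpha n$ is a constant integer. Hence $\lfloor x_b\rfloor$ jumps at $\alpha=1/2$.

We have $x_b=x'+x''+\alpha m_b$, where $x'$ and $x''$ are the coefficients of $\lab{1,1}$ and of the other curve through $b$. Intersecting $\Theta$ with $A$ and the $T_i$ shows that, modulo $\Z$, the coefficient of $T_j$ is $\beta$, and the coefficients of the $T_i$ obey the same recursion as the first coordinates of the $v_i$. So $\beta$ is congruent to an integer multiple of $x'$. Since $a\geq 2$, at $\alpha=1/2$ we have $2x'\notin\Z$, and neither $x'$ nor $x''$ is an integer. Therefore $c_b$ jumps, and $b$ is not odd.

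\medskip
\noindent{\bf Step 2. The second singular fiber.}
Let $F'$ be the other singular fiber on $Y$, let $A'$ be its $(-1)$-curve and $W$ its component meeting $B$. The curve $C_Y$ has even intersection with $B$ and with each component of $F$. We claim that it has odd intersection with some exceptional component of $F'$. Otherwise all centers of $Y\to\PP^2$ have even multiplicity. Then Corollary \ref{corpar} (2) gives $ad=M_q<2de_q$, against Lemma \ref{typeII} (1).

So $C$ has two branches at $p$: a branch $\gamma_1$ meeting $F$, and a branch $\gamma_2$ meeting the exceptional part of $F'$. Set $h=C_Y\cdot A'$. Since $A'$ is multiple, $n>2h$, and hence $n\geq 2h+2$. As $F'$ has only one $(-1)$-curve, it arises from $W$ by blowing up a point $z_2\notin B$, then the resulting node $z_2'$, and then points over $z_2'$.

\medskip
\noindent{\bf Step 3. A minimal ruled model.}
Set $\lambda=\lceil\iota_T\rceil$. Contract the fiber of $X$ over $F$ to $\lab{1,\lambda}$, the fiber over $F'$ to $W$, and the exceptional curves over the cusps of $C$. We obtain a Hirzebruch surface with $B^2=-\lambda$. Let $C_0$ be the image of $\tilde C$, and set $w=C_0\cdot B$. Then $C_0^2=n^2\lambda+2nw$, and the anticanonical degree of $C_0$ is $n(\lambda+2)+2w$.

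Consider the blow-ups leading back to $X$. At each stage, call the image of $D-\tilde C$ the boundary. Two of the centers produce $A$ and $A'$, and $C_0$ has multiplicities $0$ and $h$ there. Further centers are the cusps of $C$, say with multiplicities $m_1,\dots,m_s$. The remaining centers are nodes or smooth points of the boundary, and we call them {\it inner} or {\it outer} respectively. For an outer center $z$, let $\mu_z$ be the multiplicity of $C_0$ at $z$, and $g_z\geq\mu_z$ its local intersection number with the boundary.

The curves $\lab{1,\lambda-1},\dots,\lab{1,0}$ come from $\lambda$ outer centers. If $\iota_T\notin\Z$, only the first of these centers lies on $C_0$. Call it $z_1$, and set $\delta=t=0$. If $\iota_T\in\Z$, none of them lies on $C_0$, and we set $\delta=1$. In this case $\gamma_1$ passes through $t\geq0$ outer centers of multiplicity $n$, and then through an outer center $z_1$ of smaller multiplicity. Write $\mu_i=\mu_{z_i}$; in both cases $\mu_1<n$.

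The proposition is equivalent to $\lambda-t\leq1$. We suppose that $\lambda-t\geq2$.

\medskip
\noindent{\bf Step 4. The case $h=0$.}
Here $\gamma_2$ passes through $z_2'$. Otherwise $C_Y$ would meet a single component of $F'$, of multiplicity one, with the even intersection number $n$. Choose coordinates $(x,y)$ on the complement of $B\cup\lab{1,\lambda}$, with $W=\{x=0\}$. Then $C_0$ has a parametrization $x=u^n$, $y=y(u)$ by polynomials, which is injective on $\C^*$.

If $\zeta$ is a primitive $n$-th root of unity, then $y(u)-y(\zeta u)$ has no zero on $\C^*$, so it is a monomial. Hence $y(u)$ is the sum of a monomial and a polynomial $y_0(x)$. The section $y=y_0(x)$ meets $C_0$ only along $\gamma_1$ and $\gamma_2$, with intersection numbers at most $tn+\mu_1$ and $\mu_2<n$. Thus $n\lambda<(t+2)n$, a contradiction.

\medskip
\noindent{\bf Step 5. The case $h\geq1$.}
Let $\cZ$ be the set of outer centers other than $z_2$ and those listed in Step 3. They all lie on $C_0$. Set $c=-\tilde C^2$ and
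$$n'=n(\lambda-t)+w-\mu_1-\mu_2.$$
The multiplicity at $z_2'$ is at least $h$. So $h\leq\mu_2\leq n-h$ and $n'\geq h+1$.

The intersection number of the curve with the boundary is $2n+w$ at the start and $2+s$ at the end. Hence the multiplicities at the inner centers add up to $2n+w-h-2+\sum(m_i-1)$. The equality $K\cdot\tilde C=c-2$ becomes
\begin{equation}\label{lin}
c+n'=\sum_{\cZ}\mu_z+\sum(2m_i-1).
\end{equation}
If the curve meets the two branches of a node with multiplicities $g'$ and $g''$, then by induction the squares of its multiplicities at the inner centers over this node add up to at most $g'g''$. So the node $B\cap W$ contributes at most $nw$ to $C_0^2-\tilde C^2$. Likewise an outer center $z$, together with the inner centers over the node that it creates, contributes at most $\mu_zg_z$. Write the contribution of $z_2$ as $n\mu_2-I$, with $I\geq0$. Then
$$c+nn'+I-h^2\leq\sum_{\cZ}\mu_zg_z+\sum m_i^2.$$
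Subtracting \eqref{lin}, we get
\begin{equation}\label{quad}
(n-1)n'+I-h^2\leq\sum_{\cZ}\mu_z(g_z-1)+\sum(m_i-1)^2.
\end{equation}

The degree $n$ map $\tilde C\to\PP^1$ has one point over $F$ and at most $h+1$ points over $F'$. By the Hurwitz formula, a cusp outside $A'$ has $m_i\leq h+1$, while a cusp on $A'$ has $m_i\leq h$. So $m_i\leq n/2$, and $g_z\leq n/2$ for $z$ over a cusp. We also have $g_z\leq n/2$ when $z$ lies on a multiple component of a fiber. Any other $z\in\cZ$ lies on $\gamma_2$ only, and can occur only if $\gamma_2$ misses $z_2'$.

Let $n_2$ be the ramification index of $\gamma_2$. Set $G=n_2$ if $\gamma_2$ misses $z_2'$ and $n_2>n/2$, and set $G=n/2$ otherwise. Then $G\leq n-1$, and $G$ bounds all the $m_i$ and all the $g_z$ with $z\in\cZ$. We claim that
\begin{equation}\label{slack}
(n-1-G)n'+I>h^2.
\end{equation}
If $G=n/2$, the first term is at least $h(h+1)$. Let $G=n_2>n/2$. If $\gamma_2$ misses $z_2$, then $I\geq n_2\mu_2$. Otherwise $\gamma_2$ is transversal to $W$ at $z_2$. Then the contribution of $z_2$ is at most $\mu_2^2+(\mu_2-n_2)(n-\mu_2)$, so $I\geq n_2(n-\mu_2)$. Either way $I\geq n_2h>h^2$, which proves \eqref{slack}.

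Let $\phi_0$ and $\phi_1$ be the numbers of $z\in\cZ$ with $\mu_z=g_z$ and with $\mu_z<g_z$. For the former, $\mu_z(g_z-1)\leq G(\mu_z-1)$. Also $(m_i-1)^2\leq G(2m_i-3)$. So \eqref{lin}, \eqref{quad} and \eqref{slack} give $Gn'<G(c+n'-\phi_0-2s)$, that is
$$c\geq\phi_0+2s+1.$$
The product of the canonical class with the sum of the canonical class and the boundary starts at $\lambda+2$. It drops by $1$ at each outer center, by $2$ at each cusp, and is otherwise unchanged. Therefore
$$\Gamma^2=K\cdot\Gamma=\lambda+c-2s-(\lambda+\delta+t+1+\phi_0+\phi_1)\geq-\delta-t-\phi_1.$$

Finally, consider $z_2$ and the $\phi_1$ centers with $\mu_z<g_z$. Each produces a tip of $D$, unless one branch through it is tangent to the boundary and another is not. This happens at most once, where $\gamma_2$ parts from the branches meeting $A'$. With $T_1$, and the curve produced by $z_1$ if $\delta=1$, we have at least $\phi_1+1+\delta$ tips. None is the first exceptional curve of a cusp, so their stars are disjoint by Lemma \ref{typeII} (1). The $t$ centers of multiplicity $n$ are odd and lie in no star. Thus $\Gamma^2+\omega\geq1$, contradicting Proposition \ref{disc}.
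\end{proof}

\begin{cor}\label{sets}
To each twig $T$ one can attach a set $S_T$ of $\lceil\iota_T\rceil$ odd centers, so that the sets of two twigs are disjoint unless the twigs are linked.
\end{cor}

\begin{proof}
Take one odd center in the star of the tip. If $\iota_T>1$ and $n$ is even, add $\iota_T-1$ of the free centers given by Proposition \ref{even}. They lie in no star.

Let $\iota_T>1$ and $n$ be odd. For $2\leq i\leq\iota_T$, the center of $\lab{1,i}$ is satellite of multiplicity $n$, and we add it. If $\iota_T\notin\Z$, the centers blown up on $\lab{1,\lfloor\iota_T\rfloor}$ after $b$ are satellite, and their multiplicities add up to $n$. We add an odd one.

The satellite centers added are proximate to components of $T$, so only opposite twigs need to be compared. If these are not linked, the star of the initial one contains no satellite center. The satellite centers added for a feather of type II are not proximate to a tip. If centers are added for both twigs, they lie on different sides of $B$ by Lemma \ref{typeII} (2).
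\end{proof}

\section{The degree and the multiplicity of a 4-syzygy curve}

In this section we prove (1) and (2) in Theorem \ref{main}.

Consider first two linked twigs $T'$ and $T$, with tips $D_p$ and $D_q$. Label $D_q$ by $(1,0)$, $D_p$ by $(0,1)$, and the chain between them as before. The branches of $C$ at $p$ leave this chain at curves whose labels have slopes $\sigma_1\leq\sigma_2$, with $\sigma_1=\sigma_2$ if there is one branch. By Lemma \ref{typeII} (1), the only possible feather on these twigs is the tangent line, attached to $D_q$. Computing determinants, we find
$$\iota_{T'}=\frac1{\sigma_2+2},\qquad
\iota_T=\begin{cases}\sigma_1&\text{if $T$ has a feather,}\\ \sigma_1/(\sigma_1+1)&\text{if not.}\end{cases}$$
In particular $\iota_T+\iota_{T'}<1$ if there is no feather.

\medskip
\noindent{\bf Case 1. Some linked twig $T$ has a feather.}
The tangent line meets $C$ only at $p$, and $d=m_p+n$, where $n=m_q<m_p$ is odd. So $m_p>d/2$, and $m=m_p$ is even. If $n_i$ are the multiplicities of the branches at $q$, then $n=\sum n_i$ and $d=2n+\sum\sigma_in_i$. Hence $n$ divides $d$ if $\sigma_1=\sigma_2\in\Z$. Suppose that this last condition fails.

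Then $T$ is not bad. As $C$ has only one point of multiplicity greater than $d/2$, no other linked twig has a feather. By Lemma \ref{bad} no twig is bad. Discard the set $S_{T'}$, and one of the two sets of every other linked pair. The remaining sets are disjoint, and we call their elements {\it used}. Since $\iota_{T'}<1/2$, Lemma \ref{zar} shows that
\begin{itemize}
\item[(a)] every odd center is used;
\item[(b)] $\lceil\iota_{T''}\rceil-\iota_{T''}<1/2$ for every twig $T''\neq T'$ over $p$.
\end{itemize}

Assume that $\sigma_1\notin\Z$, and set $i=\lfloor\sigma_1\rfloor$. By (b), $\sigma_1>i+1/2$. So exactly two centers lie on $\lab{1,i}$, namely the centers $q_1$ of $\lab{1,i+1}$ and $q_2$ of $\lab{2,2i+1}$. We have $m_{q_1}+m_{q_2}=n$ and $D_{q_2}\subset T$. The coefficient of $\lab{1,i}$ in $\pi^*C$ is $(i+1)d$, and $M_p=d-n$. For $\alpha=(k+1)/d$ and $\beta=0$ this gives
$$c_{q_1}=\lceil\alpha n\rceil-\lceil\alpha m_{q_2}\rceil.$$
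If $m_{q_2}$ were even, we would get $2c_{q_1}=\kappa_{q_1}-1$, against Proposition \ref{parity}. So $q_2$ is odd. By \eqref{val}, some center proximate to $q_2$ is odd. It is not used, contradicting (a).

Assume now that $\sigma_1\in\Z$ and $\sigma_2>\sigma_1$. Let $R$ be the curve at which the second branch leaves the chain. Its center is satellite, lies on this branch only, and is not used. So it has even multiplicity. Let $z$ be the first later center on this branch with odd multiplicity. It is free, and $D_z$ is the tip of a twig $T''$.

If a twig lying over a point of $R$ has a feather, then the tangent line lies in a singular fiber of the associated ruling. By Lemma \ref{pencil}, the section $B$ of this ruling has a free center. In particular such a feather has type I. It follows that the center preceding $z$ is not free, since it would be odd and not used. So this center is satellite, and $T''$ has no feather.

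By (b) we have $\iota_{T''}>1/2$. Hence $D_z^2=-2$ and $T''$ has a second component. The center of this component has multiplicity $m_z$, so it is odd. By \eqref{val}, some center proximate to it is odd, again contradicting (a). This completes Case 1.

\medskip
\noindent{\bf Case 2. No linked twig has a feather.}
No twig is bad, by Lemma \ref{bad}. Corollary \ref{sets} gives $\omega\geq\sum\iota_T$, with strict inequality if there is a linked pair. By Lemma \ref{zar}, equality holds. So there are no linked twigs, every odd center lies in some $S_T$, and every $\iota_T$ is an integer. In particular every twig has a feather and $d_T=1$.

As no twig is bad, $D$ consists of the cycle and of twigs attached to it. Thus $C$ has a single singular point $p$, and $P$ has degree $0$ on each component of $D$. Hence $\Gamma\equiv\sum N_T$. If there is no twig, then $C$ is a nodal cubic, which satisfies (1) and (2).

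Otherwise choose a twig $T$ such that no other tip lies over the center of its tip, and consider its ruling. Another twig having a component in $B\cup F$ would contain $B$, and so be opposite to $T$. This is excluded by Lemma \ref{typeII} (2). Hence all twigs and feathers are vertical, and $n-1=\Gamma\cdot F=0$.

Suppose that the feather of $T$ has type II. Since $C_Y\cdot\lab{1,1}=1$, either the center of $\lab{1,1}$ or a center of $Y\to\PP^2$ proximate to it has odd multiplicity. This is an odd satellite center. It lies in no star, by the choice of $T$, and it does not come after $b$. So it lies in none of the sets of Corollary \ref{sets}, a contradiction.

Thus the feather has type I, and $C_Y$ is a section. One branch $\gamma_1$ meets $B$ in the smooth fiber $F$. By Lemma \ref{pencil}, a section meets each singular fiber in an exceptional component. There is only one other branch $\gamma_2$, so $b$ is not satellite. If $b=p$, then $\bar A$ is a line meeting $C$ only at $p$ and $m=d-1$, so we are done.

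Let $b$ be free. The singular fiber contains a multiple line $\ell$, which is therefore disjoint from $C_Y$. This gives (2). It also gives $d=m+m_q$, where $q$ is the center following $p$ on $\gamma_1$. All feathers are vertical, so $\ell$ is the only possible feather besides $A$. No feather has type II, and hence $D_p$ is not a tip. It follows that $p$ is not odd, so $m$ is even. It also follows that $\gamma_2$ misses $q$ and meets $D_p$ on $Y$. As $C_Y$ is a section, $\gamma_2$ is smooth, and $\gamma_1$ has multiplicity $m-1$.

If $m_q<m-1$, then $D_q$ is the tip of a twig $T''$ with feather $\ell$, and $\iota_{T''}=(m-1)/m_q-1$ is an integer. So in any case $d-m=m_q$ divides $m-1$, and hence it divides $d-1$. This proves the first part of Theorem \ref{main}. \qed

\section{Examples of nearly cuspidal 4-syzygy curves}

Let $(d,m)$ satisfy condition (1), and set $n=d-m$. For $n=1$ we have the curves of \cite{DS} recalled in the Introduction. So we may write
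$$n=2l+1\geq3,\qquad d=ns+\epsilon=2k+1,\qquad \epsilon\in\{0,1\},\qquad s\geq2.$$
Then $s+\epsilon=2\mu+1$ for some $\mu\geq 1$, and $k=ls+\mu$. Let $g\in\C[x]$ be monic of degree $s$. Set $u=y-g(x)$, $\xi=x-n^2/l^2$ and
$$f=\begin{cases}(\xi-u)u^l-u^n-1&\text{if }\epsilon=0,\\ xu^n-u^l-1&\text{if }\epsilon=1.\end{cases}$$
The affine curve $f=0$ is isomorphic to $\C^*$, with coordinate $u$, and both its ends tend to $(0:1:0)$. Since $\deg f=d$ and $\deg_yf=n$, its closure $C$ is rational and nearly cuspidal, with one singular point, of multiplicity $m$. The next result completes the proof of Theorem \ref{main}.

\begin{prop}\label{exist}
For a suitable $g$, the curve $C$ has no non-zero Jacobian syzygy of degree $k$. Hence $d_1+d_2>d$, and $C$ is a $4$-syzygy curve.
\end{prop}

\begin{proof}
Such a syzygy would give a non-zero polynomial vector field $\rho_0$ tangent to $f=0$, of degree at most $k+1$ in $(x,y)$, whose part of degree $k+1$ is a multiple of $x\partial_x+y\partial_y$. We exclude it by means of two tangent fields of degree $k+1$.

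In the coordinates $(x,u)$, substitution shows that the following fields are tangent to the curve. For $\epsilon=0$,
\begin{align*}
\eta_1&=\bigl(n(l+1)\xi u^l-l^2\xi+l(l+1)u-n^2\bigr)\partial_x+(nu^{l+1}+lu)\partial_u,\\
\eta_2&=\bigl(l^2xu^l-l(l+1)\xi^2u^{l-1}+n(l+1)\bigr)\partial_x+(n-l\xi u^l)\partial_u,
\end{align*}
and for $\epsilon=1$,
\begin{align*}
\eta_1&=-x\bigl((l+1)u^l+n\bigr)\partial_x+(u^{l+1}+u)\partial_u,\\
\eta_2&=-\bigl(n^2x^2u^l+l(l+1)xu^{l-1}\bigr)\partial_x+(nxu^{l+1}+lu^l+l)\partial_u.
\end{align*}
Modulo $x$, the field $\eta_2$ is non-zero and $\eta_1$ is a non-zero constant multiple of $u\eta_2$.

Let $V_w$ be the space of fields $\rho=A\eta_1+B\eta_2$ with $A,B\in\C[x]$, $\deg A\leq w$ and $\deg B\leq w-\epsilon$. Let $P(x)$ be the coefficient of $u^l$ in $\rho(x)$, let $Q(x)$ be that of $u^{l+1}$ in $\rho(u)$, and set $R=Pg'-Qg$. Then $\deg P\leq w+1$ and $\deg Q\leq w$. The $\C[x]$-linear map $(A,B)\mapsto(P,Q)$ has determinant a non-zero constant times $x^{1+\epsilon}$. As $\det(\eta_1,\eta_2)$ is divisible by $f$ and has degree $n$ in $u$, it is a non-zero constant times $xf$.

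We have $\rho(y)=\rho(u)+g'\rho(x)$. So, modulo terms of degree at most $ls+w$ in $(x,y)$,
\begin{equation}\label{top}
\rho(x)\equiv Pu^l,\qquad \rho(y)\equiv(Qy+R)u^l+\text{const}\cdot x^{ls+w+1}.
\end{equation}

We choose $g$ and $\rho_1\in V_{\mu-1}$ such that $A_1,B_1$ are coprime, $A_1(0)\neq0$ and $\deg R_1=\mu+1$. If $s=2$, take $g=x^2$ and $\rho_1=\eta_1$. If $s\geq3$, choose the top coefficients of $A_1$ and $B_1$ so that $P_1=x^\mu+\cdots$ and $Q_1=sx^{\mu-1}+\cdots$. Both these coefficients are non-zero, and we take the other ones general. Write $g=\sum g_ix^i$. The coefficient of $x^{\mu-1+i}$ in $R_1$ is $(i-s)g_i$ plus a combination of $g_{i+1},\dots,g_s$. So $g_{s-1},\dots,g_2$ can be chosen in turn to make $\deg R_1=\mu+1$.

The condition $\deg R\leq\mu+1$ amounts to $s-1$ linear equations on $V_\mu$, which has dimension $s+1$. Hence it has a solution $\rho_2\notin\C\rho_1$. The identity
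$$(P_1Q_2-P_2Q_1)g'=Q_2R_1-Q_1R_2$$
gives $\deg(P_1Q_2-P_2Q_1)\leq1+\epsilon$, so $A_1B_2-A_2B_1$ is a constant. If it were zero, $\rho_2$ would be a polynomial multiple of $\rho_1$, and then a constant multiple, since $\deg R_1=\mu+1$. So it is non-zero. Thus $\det(\rho_1,\rho_2)$ is a non-zero constant times $xf$, and the identity shows that $\deg Q_2=\mu$. The leading coefficient of $Q_2$ is $s$ times that of $P_2$, because $\deg R_2<\mu+s$.

By \eqref{top}, the fields $\rho_1$ and $\rho_2$ have degree $k+1$, and the parts of degree $k+2$ of $x\rho_i(y)-y\rho_i(x)$ are
$$a_1x^{k+2}\quad\text{and}\quad x^{k+1}(a_2y+a_3x),\qquad a_1a_2\neq0.$$
The determinants $\det(\rho_0,\rho_i)$ are divisible by $f$ and have degree at most $d+1$. By Cramer's rule, $x\rho_0=\ell_1\rho_1+\ell_2\rho_2$ with $\deg\ell_i\leq1$. If $\bar\ell_i$ is the linear part of $\ell_i$, the condition on the top part of $\rho_0$ gives
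\begin{equation}\label{last}
a_1x\bar\ell_1+(a_2y+a_3x)\bar\ell_2=0.
\end{equation}
So $\ell_2$ does not involve $y$.

Modulo $x$ we have $\rho_i\equiv h_i(y)\eta_2$, where $h_1,h_2$ are linearly independent polynomials of degree at most $1$. Moreover $\deg h_1=1$, because $A_1(0)\neq0$. From $\ell_1h_1+\ell_2h_2\equiv0\pmod x$ we see that $\ell_1$ does not involve $y$ either. By \eqref{last} the $\ell_i$ are constants, and they vanish since $h_1,h_2$ are independent. Hence $\rho_0=0$. The last claim follows from Theorem \ref{known}.
\end{proof}

\begin{ex}\label{ex7}
For $\epsilon=1$, $s=2$ and $l=1$ we obtain the septic
$$x(yz-x^2)^3-(yz-x^2)z^5-z^7=0.$$
Its only singular point is $(0:1:0)$, of multiplicity $4$, where a branch with Puiseux pair $(3,13)$ meets a transversal smooth branch. The line $z=0$ meets the curve only there. It is a $4$-syzygy curve with exponents $(4,4,4,4)$ and $\tau(C)=25$.
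\end{ex}

\end{document}
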